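\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\ks}{k_{\mathrm{sep}}}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\set}[1]{\left\{#1\right\}}

\title[Maximal tori in groups of type $F_4$]{A short proof of the local-global principle for maximal tori in groups of type $F_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the local-global principle of Fiori and Scavia for maximal tori in groups of type $F_4$ over a global field. Its only arithmetic ingredients are weak approximation in a vector space and the Hasse principle for Albert algebras.
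\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a semisimple group over a global field $k$. If a maximal torus of a prescribed kind can be found in $G$ over every completion of $k$, one would like to know whether it can be found over $k$ itself.

For classical groups, this is a question about embeddings of \'etale algebras with involution. G.~Prasad and A.~Rapinchuk \cite[Example 7.5]{PrR} showed that the answer can be negative. The obstruction was determined by E.~Bayer-Fluckiger \cite{B} for orthogonal groups, and by Bayer-Fluckiger, T.-Y.~Lee and R.~Parimala \cite{BLP} for classical groups in general.

Two general results also apply to exceptional groups. By a theorem of R.~Kottwitz \cite{K}, P.~Gille \cite{G} and M.~S.~Raghunathan \cite{Ra}, which rests on Steinberg's theorem on rational conjugacy classes, every Galois cohomology class of the Weyl group of a quasi-split group comes from a maximal torus. Lee \cite{Lee}, using Borovoi's work on the Brauer-Manin obstruction, proved a local-global principle for tori which are anisotropic at some place. Over a number field, type $G_2$ always falls under one of these two cases; see the paper of C.~Beli, Gille and Lee \cite{BGL}. Type $F_4$ does not, because it has a real form of rank $1$.

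A.~Fiori and F.~Scavia \cite{FS} attach to each maximal torus of a group $G$ of type $F_4$ a \emph{datum} $\alpha=(L,E,\sigma,\beta)$, made up of \'etale algebras, and call $(G,\alpha)$ \emph{realizable} when $\alpha$ comes from a maximal torus of $G$. The definitions are recalled in Section~\ref{sec:data}. The purpose of this note is to give a simpler proof of their main result \cite[Theorem 1.1]{FS}.

\begin{thm}[Fiori--Scavia]\label{mainthm}
Let $G$ be a group of type $F_4$ over a global field $k$ with $\on{char}k\neq 2,3$, and let $\alpha$ be a datum over $k$. The pair $(G,\alpha)$ is realizable over $k$ if and only if, for each place $v$ of $k$, the pair $(G_v,\alpha_v)$ is realizable over $k_v$.
\end{thm}

The proof in \cite{FS} passes to a subgroup of type $D_4$. It uses the arithmetic of twisted compositions, Fiori's study of tori in trialitarian groups \cite{F}, and a local-global principle for orthogonal groups with trivial Clifford invariant, which is deduced from \cite{B}.

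We need none of these, nor the two general results quoted above. A locally realizable datum is given by a homomorphism $\xi$ from $\on{Gal}(k)$ to the Weyl group (Section~\ref{sec:data}). An explicit formula lifts $\xi$ to a cocycle $z^a$ in the normalizer of a split torus, where the parameter $a$ ranges over a hyperplane complement in a $k$-vector space (Section~\ref{sec:cocycles}). Over $\R$, every lift of $\xi$ is cohomologous to $z^a$ for a non-empty open set of parameters (Section~\ref{sec:real}). By weak approximation, some $z^a$ defines a group which agrees with $G$ at all real places, and this group is $G$ by the Hasse principle (Section~\ref{sec:proof}).

The formula for $z^a$ is due to R.~Langlands and D.~Shelstad \cite[\S\S 2.1--2.3]{LS}, who call the parameters \emph{$a$-data} and use them to define transfer factors. Describing a torus by a class in the cohomology of the Weyl group is the point of view of \cite{G}, \cite{Ra} and \cite{BGL}. Adjusting a cocycle at the real places from within a torus is a classical technique; see \cite[Chapter 6]{PlR}. Our contribution is to observe that varying the $a$-data produces the global torus and the correct real forms at the same time, so that neither Steinberg's theorem nor the cohomology of tori over global fields is required. We prove the properties of $z^a$ that we use.

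In Section~\ref{sec:class}, which plays no role in the proof of Theorem~\ref{mainthm}, we make the conditions at the real places explicit.

\section{Maximal tori, data and the Weyl group}\label{sec:data}
In this section $k$ is any field with $\on{char}k\neq 2,3$. We fix a separable closure $\ks$ and set $\on{Gal}(k):=\on{Gal}(\ks/k)$. Homomorphisms and cocycles on $\on{Gal}(k)$ are assumed to be continuous.

Let $G_s$ be the split group of type $F_4$, let $T_s$ be a split maximal torus with normalizer $N$, let $W:=N/T_s$, and let $R$ be the root system. The group $G_s$ is simply connected. It is the automorphism group both of itself and of the split Albert algebra; see \cite[\S 25]{KMRT}. Thus a $k$-group $G$ of type $F_4$ is determined by a class $[G]\in H^1(k,G_s)$, and $G=\on{Aut}(J)$ for the Albert algebra $J$ with the same class.

\subsection{The datum of a maximal torus}
We recall the definitions of \cite[\S 6]{FS}, in the language of Galois sets. Let $L$ be a cubic \'etale $k$-algebra, and let $(E,\sigma)$ be an \'etale $L$-algebra with involution, where $E$ and $E^\sigma$ have ranks $8$ and $4$ over $L$. The set $X:=\on{Hom}_k(E,\ks)$ is divided into three \emph{blocks} of size $8$, namely its fibers over $\on{Hom}_k(L,\ks)$. For a block $B$, let $\Phi_B$ be the set of the $16$ subsets $\varphi\subseteq B$ such that $B=\varphi\sqcup\sigma\varphi$. The Galois set $\coprod_B\Phi_B$ defines an \'etale $L$-algebra with involution $(E^\Phi,\sigma)$.

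\begin{defin}
A \emph{datum} $\alpha=(L,E,\sigma,\beta)$ consists of $L$ and $(E,\sigma)$ as above, together with an isomorphism $\beta:E\otimes_kL\to E\times E^\Phi$ of $L$-algebras with involution. Equivalently, $\beta$ is a Galois-equivariant family of bijections
\[\beta_B:B\sqcup\Phi_B\xrightarrow{\ \sim\ }X,\]
one for each block $B$, commuting with $\sigma$.
\end{defin}

An isomorphism of data is then a Galois-equivariant bijection $f:X\to X'$ which takes blocks to blocks, commutes with the involutions, and satisfies $f\circ\beta_B=\beta'_{f(B)}\circ f$ for all $B$.

Let $T$ be a maximal torus of $G=\on{Aut}(J)$. Then $L:=J^T$ is a cubic \'etale algebra, and $M:=L^\perp$ is a quadratic space over $L$; see \cite[\S 38.A]{KMRT}. The weights of $T$ on $M$ are the $24$ short roots, each with multiplicity one. Hence $E:=\on{End}_T(M)$ is an \'etale $L$-algebra, and its Galois set $X$ is the set of short roots.\footnote{In \cite{FS}, $E$ is introduced as the \'etale subalgebra of $\on{End}_L(M)$, of rank $8$ over $L$, whose unitary group contains the image of $T$. That algebra commutes with $T$, so it equals $\on{End}_T(M)$ for dimension reasons.} The adjoint involution $\sigma$ acts on $X$ as $-1$. In the usual coordinates, one block is
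\[B_1=\set{\pm e_1,\pm e_2,\pm e_3,\pm e_4},\]
and the other two consist of the half-spin weights $\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)$, sorted by the parity of the number of minus signs. Finally, $\beta$ is the canonical identification of the complement of a block with its spin weights: $\beta_B(r)=r$ for $r\in B$, and $\beta_B(\varphi)=\frac12\sum_{r\in\varphi}r$ for $\varphi\in\Phi_B$.

\begin{defin}
The quadruple $(L,E,\sigma,\beta)$ just described is the \emph{datum of $T$}. A pair $(G,\alpha)$ is \emph{realizable} if $\alpha$ is isomorphic to the datum of a maximal $k$-torus of $G$.
\end{defin}

We will not use the formula for $\beta_B$, so its normalization is immaterial. What matters is that the datum of $T$ is canonical, that is, compatible with field extensions and with isomorphisms of pairs $(G,T)$.

\subsection{Twisting}
Let $\alpha_s$ be the datum of $T_s\subseteq G_s$. The group $N$ acts on $\alpha_s$ through the action of $W$ on the short roots.

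\begin{lemma}\label{aut}
The homomorphism $W\to\on{Aut}(\alpha_s)$ is bijective.
\end{lemma}

\begin{proof}
It is injective because the short roots span the root space. The group $W$ is transitive on the short roots, hence on the blocks, and it contains all signed permutations of $e_1,\dots,e_4$. So, after composing an automorphism $f$ of $\alpha_s$ with an element of $W$, we may assume that $f$ fixes $B_1$ pointwise. Then $f$ fixes $B_1\sqcup\Phi_{B_1}$ pointwise. Since $f$ commutes with the bijection $\beta_{B_1}$, it is the identity of $X$.
\end{proof}

For a homomorphism $\xi:\on{Gal}(k)\to W$, let $\alpha_\xi$ be the datum obtained from $\alpha_s$ by letting $\on{Gal}(k)$ act on the short roots through $\xi$. By a \emph{lift} of $\xi$ we mean a cocycle $z:\on{Gal}(k)\to N(\ks)$ whose image in $W$ is $\xi$.

\begin{prop}\label{twist}
Let $G$ be a $k$-group of type $F_4$.
\begin{enumerate}[label=(\alph*)]
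\item\label{twist1} Let $\alpha$ be a datum over $k$. If $(G_K,\alpha_K)$ is realizable for some field extension $K/k$, then $\alpha\cong\alpha_\xi$ for some $\xi:\on{Gal}(k)\to W$.
\item\label{twist2} The pair $(G,\alpha_\xi)$ is realizable if and only if $[G]\in H^1(k,G_s)$ is represented by a lift of $\xi$.
\end{enumerate}
\end{prop}

\begin{proof}
Over a separably closed field, every pair $(G,T)$ is isomorphic to $(G_s,T_s)$, and the automorphism group of this pair is $N$.

\ref{twist1} Passing from $k$ to a separable closure of $K$ only forgets the Galois action on $X$. Hence $X$, with its blocks, its involution and the maps $\beta_B$, may be identified with the corresponding structure for $\alpha_s$. The group $\on{Gal}(k)$ acts by automorphisms of this structure, so it acts through $W$ by Lemma~\ref{aut}.

\ref{twist2} By Galois descent, the pairs $(G,T)$ are the twists of $(G_s,T_s)$ by the $N$-valued cocycles $z$ which represent $[G]$. Since the datum is canonical, the twist by $z$ has datum $\alpha_{\xi'}$, where $\xi'$ is the image of $z$ in $W$. By Lemma~\ref{aut}, we have $\alpha_{\xi'}\cong\alpha_\xi$ exactly when $\xi'$ and $\xi$ are conjugate under $W$. In that case $z$ is cohomologous to a lift of $\xi$, because $N(\ks)\to W$ is surjective.
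\end{proof}

\section{Construction of the cocycles}\label{sec:cocycles}
Fix a system of positive roots in $R$, and let $\ell$ be the length function on $W$. A pinning of $G_s$ gives the standard representatives $n_w\in N(k)$ of the elements $w\in W$. They satisfy
\begin{equation}\label{tits}
n_{uw}=n_un_w\ \text{ if }\ell(uw)=\ell(u)+\ell(w),\qquad\quad n_s^2=\gamma^\vee(-1),
\end{equation}
where $s$ is the reflection in a simple root $\gamma$; see \cite{T} or \cite[8.1.4, 9.3.2, 9.3.3]{S}.

Set $I(w):=\set{r\in R: r>0,\ w^{-1}r<0}$. We call a function $a:R\to\ks$ \emph{odd} if $a(-r)=-a(r)$ for all $r$. If $a$ is odd and nowhere zero, we define, following \cite{LS},
\begin{equation}\label{formula}
n(w,a):=\Bigl(\prod_{r\in I(w)}r^\vee(a(r))\Bigr)n_w\ \in N(\ks).
\end{equation}

\begin{lemma}[Langlands--Shelstad]\label{mult}
For all $u,w\in W$ we have
\[n(uw,a)=n(u,a)\,n(w,a\circ u).\]
\end{lemma}

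\begin{proof}
By induction on $\ell(w)$, it is enough to prove this, for all $u$ and $a$, when $w=s$ is the reflection in a simple root $\gamma$. Put $x:=a(u\gamma)$, so that $n(s,a\circ u)=\gamma^\vee(x)n_s$.

If $u\gamma>0$, then $I(us)=I(u)\sqcup\set{u\gamma}$ and $n_{us}=n_un_s$. The identity follows from $n_u\gamma^\vee(x)=(u\gamma)^\vee(x)n_u$.

If $u\gamma<0$, the first case applies to $us$ and gives $n(u,a)=n(us,a)\gamma^\vee(-x)n_s$. It remains to note that, by \eqref{tits},
\[\gamma^\vee(-x)n_s\cdot\gamma^\vee(x)n_s=\gamma^\vee(-1)n_s^2=1.\qedhere\]
\end{proof}

Given a homomorphism $\xi:\on{Gal}(k)\to W$, consider the $k$-vector space
\[A_\xi:=\set{a:R\to\ks\text{ odd}\ :\ g\circ a=a\circ\xi(g)\text{ for all }g\in\on{Gal}(k)},\]
and let $A_\xi^\times$ be the set of its nowhere zero elements. By Galois descent for vector spaces,
\begin{equation}\label{descent}
A_\xi\otimes_k\ks=\set{\text{odd functions }R\to\ks}.
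\end{equation}
In particular, each equation $a(r)=0$ defines a proper subspace of $A_\xi$. Hence $A_\xi^\times\neq\emptyset$ if $k$ is infinite.

\begin{prop}\label{lift}
For every $a\in A_\xi^\times$, the map $z^a:g\mapsto n(\xi(g),a)$ is a lift of $\xi$.
\end{prop}

\begin{proof}
The coroots and the $n_w$ are defined over $k$, so for $g,h\in\on{Gal}(k)$ we have
\[g(z^a_h)=n(\xi(h),g\circ a)=n(\xi(h),a\circ\xi(g)).\]
Lemma~\ref{mult} now gives $z^a_{gh}=z^a_g\,g(z^a_h)$.
\end{proof}

\section{Cocycles over the real numbers}\label{sec:real}
In this section $k=\R$. A homomorphism $\xi$ is determined by the image $c\in W$ of complex conjugation. Likewise, we identify a lift of $\xi$ with an element $z\in N(\C)$ above $c$ such that $z\bar z=1$.

Let $T$ be the real torus with $T(\C)=T_s(\C)$, on which complex conjugation acts by $\theta(t):=c(\bar t)$. If $z$ is a lift of $\xi$ and $t,x\in T(\C)$, then
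\begin{equation}\label{torsor}
tz\cdot\overline{tz}=t\theta(t),\qquad x\cdot tz\cdot\bar x^{-1}=x\theta(x)^{-1}\cdot tz.
\end{equation}
Thus the lifts of $\xi$ are the products $tz$, where $t$ is a cocycle of $T$, and the class of $tz$ in $H^1(\R,N)$ depends only on the class of $t$ in $H^1(\R,T)$.

The next lemma is well known. Its proof follows the usual description of involutions in a Weyl group; cf.\ \cite{Ri}.

\begin{lemma}\label{generators}
The group $H^1(\R,T)$ is generated by the classes of the elements $r^\vee(-1)$, where $r\in R$ and $cr=-r$.
\end{lemma}

\begin{proof}
Let $Y$ be the cocharacter lattice of $T_s$. In the fixed space of $c$ on $Y\otimes\R$, choose a vector $y$ which avoids every root hyperplane not containing that space. A root $r$ which vanishes at $y$ then vanishes on the whole fixed space, and so $cr=-r$.

Choose a base $\Delta$ of $R$ for which $y$ is dominant (it need not be the base used in Section~\ref{sec:cocycles}). Let $\Delta_0\subseteq\Delta$ consist of the roots which vanish at $y$, and let $Y_0\subseteq Y$ be spanned by their coroots. Then $c$ acts as $-1$ on $Y_0$. The stabilizer of $y$ in $W$ contains $c$, and is generated by the reflections in the roots of $\Delta_0$ by \cite[Theorem 1.12]{Hu}. Hence $c$ acts trivially on $Y/Y_0$. As $G_s$ is simply connected, the coroots of $\Delta$ form a basis of $Y$, and we obtain an exact sequence of real tori
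\[1\longrightarrow\prod_{r\in\Delta_0}R^{(1)}_{\C/\R}(\G_m)\xrightarrow{\ \prod r^\vee\ }T\longrightarrow\G_m^{4-|\Delta_0|}\longrightarrow1.\]
The lemma follows, since $H^1(\R,\G_m)=1$ and $H^1(\R,R^{(1)}_{\C/\R}(\G_m))=\R^\times/\R_{>0}$ is generated by the cocycle $-1$.
\end{proof}

\begin{prop}\label{open}
For every lift $z$ of $\xi$, there is a non-empty subset $U\subseteq A_\xi^\times$, open in the real vector space $A_\xi$, such that $z^a$ is cohomologous to $z$ for all $a\in U$.
\end{prop}

\begin{proof}
Let $r$ be a root with $cr=-r$. Changing the sign of $a$ at $r$ and $-r$ preserves $A_\xi^\times$. It multiplies $z^a$ by $r^\vee(-1)$, because exactly one of $\pm r$ lies in $I(c)$. By \eqref{torsor} and Lemma~\ref{generators}, a sequence of such changes takes any element of $A_\xi^\times$ to an element $a_0$ such that $z^{a_0}$ is cohomologous to $z$. We set
\[U:=\set{a\in A_\xi:\on{Re}\bigl(a(r)/a_0(r)\bigr)>0\text{ for all }r\in R}.\]
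Let $a\in U$, and let $b(r)$ be the principal square root of $a(r)/a_0(r)$. Then $b(-r)=b(r)$ and $b(cr)=\overline{b(r)}$, so $ba_0\in A_\xi^\times$. With $t:=\prod_{r\in I(c)}r^\vee(b(r))$, formula \eqref{formula} gives
\[z^{ba_0}=tz^{a_0},\qquad z^a=t^2z^{a_0}.\]
By the first equality $t$ is a cocycle of $T$, so $t^2=t\theta(t)^{-1}$ is a coboundary. By the second, $z^a$ is cohomologous to $z^{a_0}$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{sec:proof}
Let $k$ be a global field with $\on{char}k\neq 2,3$. We use, as does \cite{FS}, the Hasse principle for Albert algebras. It states that the map
\begin{equation}\label{hasse}
H^1(k,G_s)\longrightarrow\prod_{v\text{ real}}H^1(k_v,G_s)
\end{equation}
is injective, the product being a point if $k$ has no real place. See \cite[Theorem 6.6]{PlR} for number fields and \cite[Satz A]{Ha} for function fields.

\begin{prop}\label{global}
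Let $G$ be a $k$-group of type $F_4$, let $\xi:\on{Gal}(k)\to W$ be a homomorphism, and let $\alpha=\alpha_\xi$. If $(G_v,\alpha_v)$ is realizable for each real place $v$, then $(G,\alpha)$ is realizable.
\end{prop}

\begin{proof}
For each real place $v$, fix an embedding $\ks\hookrightarrow\C$ above $v$, and let $\xi_v$ be the restriction of $\xi$ to $\on{Gal}(k_v)$. By Proposition~\ref{twist}\ref{twist2}, the class $[G_v]$ is represented by a lift of $\xi_v$. By Proposition~\ref{open}, it is represented by $z^a$ for all $a$ in a non-empty open set $U_v\subseteq A_{\xi_v}^\times$.

We have $A_\xi\subseteq A_{\xi_v}$, and \eqref{descent} shows that $A_\xi\otimes_kk_v=A_{\xi_v}$. By weak approximation in the vector space $A_\xi$, there exists $a\in A_\xi^\times$ which lies in every $U_v$. (If $k$ has no real place, take any $a\in A_\xi^\times$.) By Proposition~\ref{lift}, $z^a$ is a lift of $\xi$, and by the choice of $a$ its class has the same image as $[G]$ under \eqref{hasse}. Therefore $z^a$ represents $[G]$, and $(G,\alpha)$ is realizable by Proposition~\ref{twist}\ref{twist2}.
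\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Realizability is preserved by field extensions. Conversely, suppose that $(G_v,\alpha_v)$ is realizable for all $v$. Proposition~\ref{twist}\ref{twist1}, applied to any one completion, shows that $\alpha\cong\alpha_\xi$ for some $\xi$. Then $(G,\alpha)$ is realizable by Proposition~\ref{global}.
\end{proof}

\section{Classification of realizable data}\label{sec:class}
We end by listing the data which occur in a given group.

\begin{cor}\label{classification}
Let $k$, $G$ and $\alpha$ be as in Theorem~\ref{mainthm}. Then $(G,\alpha)$ is realizable if and only if $\alpha\cong\alpha_\xi$ for some $\xi:\on{Gal}(k)\to W$ and, at each real place $v$, one of the following holds, where $c_v\in W$ is the image under $\xi$ of a complex conjugation at $v$:
\begin{enumerate}[label=(\roman*)]
\item $G_v$ is split;
\item $c_v=-1$;
\item $G_v$ has real rank $1$, and $-c_v$ is the reflection in a short root.
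\end{enumerate}
\end{cor}

\begin{proof}
By Propositions~\ref{twist}\ref{twist1} and~\ref{global}, it suffices to determine which conjugacy classes of elements $c\in W$ with $c^2=1$ come from maximal tori in each of the three real forms. In the split form all of them do, by the theorem of Kottwitz, Gille and Raghunathan recalled in the introduction. In the anisotropic form every maximal torus is anisotropic, which means that $c=-1$.

The form of rank $1$ contains the compact group $\on{Spin}(9)$, so $c=-1$ occurs. It also has isotropic maximal tori. The split part of such a torus is a maximal split torus, and the roots vanishing on it are those of the anisotropic kernel, which has type $B_3$; see \cite[Table II]{T2}. Hence the fixed space of $c$ is the line orthogonal to a subsystem of type $B_3$. This line is spanned by a short root, and $-c$ is the reflection in that root. All such reflections are conjugate in $W$.
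\end{proof}

\begin{rmk}
In real rank $1$, Corollary~\ref{classification} is more restrictive than the condition printed in the arXiv version of \cite[Theorem 1.2(iii)]{FS}. That condition is satisfied by $\alpha_s$, but a torus with datum $\alpha_s$ is split, and so it cannot lie in a group of real rank $1$.
\end{rmk}

\end{document}
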